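\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Dom}{\operatorname{Dom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}

\begin{document}

\title{Powers, Hamilton circles and critical vertex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the square of every countable 2-connected graph has a Hamilton circle. This extends Fleischner's theorem to all graphs that are small enough to be Hamiltonian.

We further show that the cube of a countable connected graph need not have a Hamilton circle, whereas all its higher powers do. This settles two conjectures of Georgakopoulos, one in each direction. The proofs rest on the idea of Kurkofka and Pitz that the ends of a graph, together with its critical vertex sets, suffice to compactify it.
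\end{abstract}

\maketitle

\section{Introduction}

The $k$th \emph{power} $G^k$ of a graph $G$ is obtained by joining any two vertices at distance at most~$k$. For finite $G$ with at least three vertices, the cube $G^3$ is Hamiltonian if $G$ is connected (Sekanina~\cite{Sek}, Karaganis~\cite{Kar}), and the square $G^2$ is Hamiltonian if $G$ is 2-connected (Fleischner~\cite{Fle}). In an infinite graph the role of a Hamilton cycle is played by a \emph{Hamilton circle}, a topological circle that runs through all the vertices and may pass through ends, though through none of them twice. Thomassen~\cite{Tho} extended Fleischner's theorem to one-ended locally finite graphs, and Georgakopoulos~\cite{Geo} extended both theorems to all locally finite graphs.

A graph with a Hamilton circle is countable, but it need not be locally finite. Our aim is to decide the following two conjectures of Georgakopoulos~\cite{Geo,OPG}, which to our knowledge have remained open:
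\begin{enumerate}
\item The cube of every countable connected graph has a Hamilton circle.
\item The square of every countable 2-connected graph has a Hamilton circle.
\end{enumerate}
Example~\ref{cube} shows that the first is false, even for a tree of finite diameter. In Theorem~\ref{powers} we determine the correct exponents: the $k$th power of every countably infinite connected graph has a Hamilton circle if and only if $k\ge4$. Our main result, Theorem~\ref{square}, is that the second conjecture is true.

What changes without local finiteness is that $G$ and its powers have different ends. The neighbours of a vertex of infinite degree span an infinite clique in~$G^2$. This can create an end where $G$ has none, and it can merge many ends of $G$ into a single one, which our circle may visit only once. To keep track of this we use an idea of Kurkofka and Pitz~\cite{KP}. They call a finite vertex set $X$ \emph{critical} if it is the neighbourhood of infinitely many components of $G-X$, and they show that ends and critical vertex sets together compactify any graph. For us this means that every infinite cut of $G$ can be detected at an end or at a critical vertex set. It therefore suffices to provide enough connections at these two kinds of points.

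We also use two older ideas. Deriving Fleischner's theorem from an Euler tour of an auxiliary multigraph is the method of the short proofs in~\cite{GeoShort,AGRT}, which build on \v{R}\'{\i}ha's~\cite{Rih}; correcting parities ear by ear in reverse order is from~\cite{AGRT}. Splicing finite cycles into an Euler tour that visits each end only once is due, for locally finite graphs, to Georgakopoulos~\cite{Geo}.

The paper is arranged in five further sections. In Section~\ref{sec2} we recall what we need about ends and critical vertex sets. In Section~\ref{sec3} we reduce the search for a Hamilton circle to the search for a suitable Eulerian multigraph, which we call a \emph{frame}. Section~\ref{sec4} deals with cubes and higher powers. In Section~\ref{sec5} we cover a 2-connected graph by carefully chosen ears, and in Section~\ref{sec6} we turn these ears into a frame for its square.

\section{Reviewing ends and critical vertex sets}\label{sec2}

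\subsection{Ends and circles}
We follow the notation of~\cite{Die}. Multigraphs may have loops and parallel edges. A \emph{cut} is a partition of the vertex set into two \emph{sides}, possibly empty. It is \emph{finite} or \emph{even} according to the number of edges between its sides. A vertex is \emph{heavy} if it has infinite degree, and \emph{light} otherwise.

For an end $\omega$ of $G$ and a finite vertex set $X$, we write $C(X,\omega)$ for the component of $G-X$ in which $\omega$ \emph{lives}, the one containing a tail of each of its rays. A \emph{direction} chooses for every finite $X$ a component $f(X)$ of $G-X$, so that $f(X')\subseteq f(X)$ whenever $X'\supseteq X$. By~\cite[Theorem~2.2]{DK}, the directions are precisely the maps $X\mapsto C(X,\omega)$. A vertex \emph{dominates} $\omega$ if it has a neighbour in every $C(X,\omega)$, and $\Dom(\omega)$ is the set of these vertices.

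The Hausdorff space $|G|$ consists of the 1-complex of $G$ and its ends. A basic neighbourhood of $\omega$ consists of some $C(X,\omega)$, the ends living in it, and an initial segment of every edge from it to~$X$. A \emph{Hamilton circle} is a homeomorphic image of $S^1$ in $|G|$ that contains every vertex.

A rooted spanning tree of $G$ is \emph{normal} if the endvertices of every edge of $G$ are comparable in its tree-order. Every countable connected graph has a normal spanning tree with any prescribed root, and every end then contains a ray of this tree starting at the root~\cite[Section~8.2]{Die}.

\subsection{Critical vertex sets}
Since a finite set $X$ has only finitely many subsets, all but finitely many components of $G-X$ have a critical neighbourhood. We use the compactness theorem of~\cite{KP} in the following combinatorial form.

\begin{lemma}\label{compact}
For every infinite set $U\subseteq V(G)$ there is either an end $\omega$ such that every $C(X,\omega)$ meets $U$ infinitely, or a critical set $X$ such that infinitely many components of $G-X$ with neighbourhood $X$ meet~$U$.
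\end{lemma}
\begin{proof}
If there is no such critical set, then for every finite $X$ only finitely many components of $G-X$ meet~$U$. Those that meet $U$ infinitely form an inverse system of non-empty finite sets. Any element of its limit is a direction.
\end{proof}

\begin{definition}
Two distinct vertices are \emph{partners} if they are joined by infinitely many independent paths.
\end{definition}

Partners are heavy, and no finite cut separates them. If one of two partners lies in a component $D$ of $G-X$, with $X$ finite, then the other lies in $D\cup N(D)$.

\begin{lemma}\label{partners}
Let $G$ be any graph.
\begin{enumerate}
\item Two distinct vertices are partners if and only if they lie in a common critical set or dominate a common end.
\item Let $X$ be finite. If $v\in X$ has infinitely many neighbours in a component $D$ of $G-X$, then $v$ has a partner in $D$ or dominates an end living in~$D$.
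\end{enumerate}
\end{lemma}
\begin{proof}
(i). The backward implication is clear. For the forward one, let $U$ contain one inner vertex from each of infinitely many independent paths between the two vertices. A finite set meets the interiors of only finitely many of these paths. So both vertices dominate the end, or lie in the critical set, given by Lemma~\ref{compact}.

(ii). Apply Lemma~\ref{compact} to the neighbours of $v$ in~$D$. If we obtain an end, it lives in $D$ and is dominated by~$v$. If we obtain a critical set $Y$, then $v\in Y$, and $D$ includes infinitely many components of $G-Y$. As $D$ is connected, $Y$ meets~$D$.
\end{proof}

\section{Hamilton circles induced by frames}\label{sec3}

\begin{definition}
A \emph{frame} for a graph $H$ is a multigraph $K$ with edge set $V(H)$, whose vertices we call \emph{hubs}, such that
\begin{enumerate}[label=(F\arabic*)]
\item any two edges of $K$ that share a hub are adjacent in $H$;
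\item $K$ is connected apart from isolated hubs, and its finite cuts are even;
\item for every finite cut of $K$, some finite set of vertices of $H$ separates, in $H$, the edges of $K$ inside one side from those inside the other.
\end{enumerate}
\end{definition}

\begin{proposition}\label{frame}
Every countably infinite graph with a frame has a Hamilton circle.
\end{proposition}
\begin{proof}
Let $K$ be a frame for $H$. Then $K$ is an edge-disjoint union of finite cycles (cf.~\cite{NW}). Indeed, as there is no bridge, every edge lies on a cycle, and deleting the edges of a cycle keeps all finite cuts even.

Join two of these cycles if they share a hub, and let $T$ be a normal spanning tree of the resulting connected graph. For $Z\in T$ let $U_Z$ be the set of edges of $Z$ and its descendants. By (F1), $H[U_Z]$ is connected. By normality, any other cycle that shares a hub with $U_Z$ is one of the finitely many ancestors of~$Z$. Hence, by (F3), a finite set separates $U_Z$ from the rest of~$H$.

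Along a rooted ray of $T$, the sets $U_Z$ are nested and have empty intersection. So they define a direction, and hence an end, of~$H$. Distinct rooted rays define distinct ends, by the finite separators just found.

For every non-root $Z$ pick a hub $h_Z$ that it shares with its parent. Siblings get distinct hubs, by normality. We now mark the elements of $V(H)$ on~$S^1$. Start with the edges of the root cycle in their cyclic order. They divide $S^1$ into open arcs, the \emph{gaps} of the root, which we label with the hubs between these edges. Given a non-root $Z$, let $I_Z$ be a gap of its parent labelled~$h_Z$. Mark the edges of $Z$ in $I_Z$, equally spaced and in their order from $h_Z$ back to~$h_Z$. Label the resulting gaps of $Z$ accordingly, so that the first and the last have label~$h_Z$. If a child of $Z$ needs this label, it gets the first gap if $Z$ has even height, and the last otherwise.

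This alternation ensures that $\overline{I_{Z'}}\subseteq I_Z$ whenever $Z'$ is a grandchild of~$Z$. Hence every marked point is flanked by two gaps that are never subdivided. The endpoints of such a gap are incident with its label, so they are adjacent in~$H$. Map the gap homeomorphically onto the interior of the edge between them, and map the marked points to the vertices they represent. Every remaining point $x$ lies in $I_Z$ for all non-root $Z$ on some rooted ray of $T$; map it to the end defined by that ray. As the lengths of the $I_Z$ tend to zero along a ray, our map is injective.

It remains to check continuity at such a point $x$, with image $\omega$ say. Given a finite $X\subseteq V(H)$, pick a non-root $Z$ on the ray with $U_Z\cap X=\emptyset$, and let $Z'$ be its grandchild on the ray. Then the neighbourhood $I_{Z'}$ of $x$ is mapped to vertices, edges and ends of $C(X,\omega)$. Since $S^1$ is compact and $|H|$ is Hausdorff, our map is an embedding.
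\end{proof}

\section{Fourth powers suffice but cubes do not}\label{sec4}

Three critical singletons are enough to refute the first conjecture.

\begin{example}\label{cube}
Let $G$ be the tree obtained from a path $u_1u_2u_3$ by attaching to each $u_i$ countably infinitely many paths $u_iabc$. We call $abc$ a \emph{leg} at~$u_i$. In $G^3$, the $a$-vertices at $u_1$ and $u_2$ form a clique, and so do those at $u_2$ and~$u_3$. Hence $G^3$ has just one end, and deleting it from a Hamilton circle would leave a spanning double ray~$R$.

Apart from the $u_i$, the only neighbours in $G^3$ of a $c$-vertex are the $a$ and $b$ of its own leg. The only neighbours of a $b$-vertex, again apart from the $u_i$, are its own $c$ and the $a$-vertices at the same~$u_i$. So each of the two tails of $R$ eventually traverses one whole leg after another, either \emph{forwards} as $acb$ or \emph{backwards} as $bca$. A forward leg is followed by a forward leg at the same~$u_i$, and a backward leg is preceded by a backward leg at the same~$u_i$. Thus each tail eventually stays with the legs at one~$u_i$. Then $R$ misses legs at the third vertex. So $G^3$ has no Hamilton circle.
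\end{example}

\begin{theorem}\label{powers}
For an integer $k\ge1$, the following are equivalent:
\begin{enumerate}
\item $G^k$ has a Hamilton circle for every countably infinite connected graph $G$;\item $k\ge4$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\to$(ii). Example~\ref{cube} excludes $k=3$. For $k\le2$, the same tree has an end-free obstruction: deleting $u_1$ from $G$ disconnects it, and in $G^2$ the $b$ and $c$ of a leg at $u_1$ can reach the rest only through their $a$ and through~$u_1$. A Hamilton circle would need two edges leaving each such pair. As $c$ is adjacent only to $a$ and $b$, and $u_1$ has just two neighbours on the circle, all but two of these legs would span a triangle of the circle, which is impossible.

(ii)$\to$(i). Let $V(G)=\{v_0,v_1,\dots\}$. We build a frame for~$G^k$. Its hubs are the balls $B(x)$ of radius~$2$, and the sets $N(u)\cup N(v)$ for heavy vertices $u,v$ at distance at most $k-2$. These are cliques of $G^k$, and every vertex will become an edge between hubs containing it, so (F1) will hold. Two hubs are \emph{tied} if both include $N(v)$ for some heavy~$v$.

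We start with $v_0$ as a loop at $B(v_0)$ and add one finite closed trail at a time. A vertex is \emph{used} once it has become an edge. Let $x$ be used, let $a$ be an unused neighbour of $x$, and let $h$ be a hub containing~$a$. Put $g_0=x$. If $a$ is light let $g_1,\dots,g_p$ be its unused neighbours, and otherwise let $p=0$. The \emph{strand} $(x,a,h)$ is the trail from $B(x)$ to $h$ in which $g_i$ joins $B(g_{i-1})$ to $B(g_i)$ and $a$ joins $B(g_p)$ to~$h$. We have three operations, each \emph{starting from} a used vertex~$x$.
\begin{enumerate}[label=(\Alph*)]
\item Add a strand $(x,a,B(x))$.
\item Let $a_1\dots a_r$ be an induced path of unused vertices with $r\ge2$, let $x$ be adjacent to $a_1$, and let $x'$ be a used neighbour of~$a_r$. While $r\ge4$, apply (A) to $x$ and $a_1$. This uses $a_1$ and possibly $a_2$, and we continue with the last of these as~$x$. If $r=2$, add the strands $(x,a_1,B(x'))$ and $(x',a_2,B(x))$. If $r=3$, add the strands $(x,a_1,B(a_2))$ and $(x',a_3,B(a_2))$, and let $a_2$ join $B(x)$ to~$B(x')$. In these last strands the $a_i$ are not counted among the~$g_j$.
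\item Given a heavy used $x$ and two hubs including $N(x)$, join these hubs by two unused neighbours of~$x$.
\end{enumerate}
If an operation starting from $x$ uses $w$, then the endhubs of $w$ are joined to $B(x)$ by new edges and ties. So is $B(w)$ if $w$ still has an unused neighbour afterwards. Operation (B) also joins $B(x)$ to $B(x')$ in this way.

We proceed in rounds $m=0,1,\dots$. Call two hubs \emph{equivalent} if they are joined by ties and edges added in the current round. A round begins by applying (B) for as long as some component of the unused part of $G$ contains distinct vertices with used neighbours $x$ and $x'$, respectively, such that $B(x)$ and $B(x')$ are inequivalent. This ends, since each application merges two of the finitely many classes of the balls around vertices used before the round. Next we apply (A) along a path until $v_m$ is used. Finally we apply (C) once, following a schedule in which every tie is treated infinitely often.

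The resulting multigraph $K$ has only even finite cuts. Consider such a cut, and choose $m$ so that all its edges were added before round~$m$. Tied hubs lie on the same side. Let $F$ be the set of vertices used after the first part of round $m$, and let $D$ be a component of $G-F$. Either
\begin{enumerate}[label=(\alph*)]
\item the hubs $B(x)$ with $x\in N(D)$ all lie on the same side, or
\item only one vertex $a\in D$ has neighbours in $F$.
\end{enumerate}
In case (b), all operations in $D$ after the one that uses $a$ start from vertices of~$D$. So in both cases, by induction, all $w\in D$ lie as edges of $K$ inside one side, and so do the hubs $B(w)$ for heavy $w\in D$. In case (a) this is the side named there. For an empty cut and $m=0$, this shows that $K$ is connected apart from isolated hubs.

Colour every $x\in F$ by the side of $B(x)$, and every other vertex by the side it lies in as an edge. If $N(D)$ is critical and (b) holds, then every $B(x)$ with $x\in N(D)$ is tied to $B(a)$, so (a) holds too. Hence all but finitely many $D$ satisfy (a), and our colouring is a finite cut of~$G$. Moreover, heavy vertices $u,v$ at distance at most $k-2$ have the same colour, as $B(u)$ and $B(v)$ are both tied or equal to $N(u)\cup N(v)$.

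Let $S$ be the finite set of vertices that can be reached from an endvertex of an edge of this cut by a path of length at most $k$ in which every vertex but the last is light. Suppose that a path of length at most $k$ joins differently coloured vertices $p$ and~$q$. Its heavy inner vertices all have the same colour. So one of $p,q$, say $p$, is joined along this path to a vertex of the other colour with only light vertices in between. Then $p\in S$. Thus $S\cup F$ witnesses (F3), and Proposition~\ref{frame} applies.
\end{proof}

\section{Covering a 2-connected graph by ears}\label{sec5}

From now on, $G$ is a 2-connected graph with distinct vertices $v_0,v_1,\dots$. In our frame for $G^2$ the hubs will be the vertices of $G$, and each vertex $w$ will become an edge between two hubs in $N(w)\cup\{w\}$. We shall do this ear by ear. The hubs on an ear will end up connected to one another, with the possible exception of its last vertex. To obtain (F3) we insert \emph{links}: finite systems of ears that connect two given sets of hubs, whatever parities the later ears impose on them.

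\subsection{Pieces and ears}
We \emph{cover} the vertices of $G$ in \emph{steps}, with $v_0$ covered at the outset. At any time the set $F$ of covered vertices is finite, and the components of $G-F$ are the \emph{pieces}.

\begin{definition}
An \emph{ear} in a piece $D$ is a path $x_1\dots x_k\subseteq D$ together with a \emph{first edge} $x_0x_1$ and possibly a different \emph{last edge} $x_kz$, where $x_0,z\in N(D)$. These are its \emph{end edges}, $x_0$ is its \emph{start}, and its \emph{vertices} are $x_1,\dots,x_k$. If there is a last edge, then $x_k$ is the \emph{tip}. An ear without a last edge is \emph{free}, and must contain a partner of some vertex in $N(D)$. \emph{Laying} an ear covers its vertices.
\end{definition}

Occasionally we \emph{discard} the edges between a covered light vertex and the uncovered vertices. Discarded edges are ignored in all later ears and neighbourhoods. Discarding affects neither the pieces nor the edges at heavy covered vertices. We maintain the following:
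\begin{enumerate}[label=(V)]
\item Every uncovered vertex has at least two edges. For every piece $D$ and every $c\in D$, each component of $D-c$ has a neighbour in $N(D)$.
\end{enumerate}
This holds initially, and laying an ear preserves it. By (V), a piece created by laying an ear in $D$ either has two neighbours on that ear or has a neighbour in $N(D)$. If the ear has at least two vertices and its tip is not a cutvertex of $D$, then every such piece has a neighbour on the ear other than the tip.

Each step works in one piece and lays finitely many ears in it. It \emph{trusts} some covered vertices, in such a way that every piece it creates has a trusted neighbour. For the initial piece, $v_0$ counts as trusted. Unless stated otherwise, a step trusts the starts of its ears and all their vertices other than tips. A step may also \emph{reserve} some pieces for a link. A reserved piece $Q$ comes with a partition $(X_1,X_2)$ of $N(Q)$ and an $X_1$--$X_2$ path $\Pi$ with non-empty interior in~$Q$. This path is arbitrary unless specified.

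\subsection{Approaching a dominated end}

\begin{lemma}\label{deep}
Let $X$ and $Z$ be finite, let $D$ be a component of $G-X$ in which an end $\omega$ lives, and let $t\in D$. Then $D$ contains a path $P$ starting at $t$ such that the component $Q$ of $D-P$ in which $\omega$ lives avoids $Z$, has a neighbour in the last vertex of $P$, and satisfies $N(Q)\subseteq P\cup\Dom(\omega)$.
\end{lemma}
\begin{proof}
Take a normal spanning tree of $D$ rooted at $t$, with a ray $t=t_0,t_1,\dots$ in~$\omega$. The subtree above $t_i$ spans the component $Q_i$ of $D-\{t_0,\dots,t_{i-1}\}$ in which $\omega$ lives. The $Q_i$ are nested with empty intersection, so they eventually lie in any given $C(Y,\omega)$. For large $i$, therefore, $Q_i$ avoids $Z$, and its neighbours in $X$ all dominate~$\omega$.
\end{proof}

\begin{lemma}\label{approach}
In Lemma~\ref{deep}, suppose that $\Dom(\omega)\subseteq X$, and let $v\in\Dom(\omega)$. Then $P$ can be extended within $Q$ to a path $A$ that ends in a neighbour $y\in Q$ of $v$, so that one of the following holds.
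\begin{enumerate}[label={\normalfont(\alph*)}]
\item There are two components of $Q-A$ that have neighbours in $v$ and on $A$, but not in~$y$.
\item Before $y$, the path $A$ contains two neighbours $p,q\in Q$ of $v$, in this order. Some component $Q^*$ of $Q-A$ has neighbourhood $\{y\}\cup\Dom(\omega)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t'\in Q$ be adjacent to the last vertex of~$P$. Call a neighbour $n\in Q-t'$ of $v$ \emph{avoidable} if $\omega$ lives in the component $Q'$ of $Q-n$ containing~$t'$. If there is such an $n$, apply Lemma~\ref{deep} to $Q'$ and $t'$, obtaining $P'$ and~$Q''$. Since $n\notin\Dom(\omega)$, the graph $Q''$ is a component of $Q-P'$, and $n$ lies in a different one. Now repeat this with $PP'$ and $Q''$ in place of $P$ and~$Q$. If we succeed twice, we extend the path within the last component to a neighbour of $v$, and obtain~(a).

Otherwise we arrive at a path $P_1$, a component $Q_1$ and a vertex $t_1\in Q_1$ for which no neighbour of $v$ is avoidable. Apply Lemma~\ref{deep} to $Q_1$ and $t_1$, obtaining $P_2$ and $Q_2$, and extend $P_2$ through $Q_2$ to a ray in~$\omega$. This ray contains all the infinitely many neighbours of $v$ in~$Q_1$. Let $p,q,y$ be three of them after $P_2$, in this order, and let $A$ follow $P_1$ and then the ray up to~$y$. The component $Q^*$ of $Q_1-y$ in which $\omega$ lives does not contain $t_1$, so it avoids $A$ and lies in~$Q_2$. As $N(Q_2)\subseteq Q_1\cup\Dom(\omega)$, we have $N(Q^*)=\{y\}\cup\Dom(\omega)$.
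\end{proof}

\begin{definition}
Let $\Dom(\omega)$ be covered. An \emph{approach} to $\omega$ is an ear that ends with a path $A$ as in Lemma~\ref{approach} and has last edge~$yv$. It has \emph{type} (a) or (b), and $Q$ is its \emph{deep part}. When laying it we trust its start, the set $\Dom(\omega)$, and all its vertices except $y$ in type~(a) and except $q$ in type~(b). In type (a) we reserve the first of the two components, and in type (b) we reserve~$Q^*$. In both cases, $X_2$ consists of the neighbours of the reserved piece in $\Dom(\omega)$.
\end{definition}

A new piece whose only neighbour on an approach is the untrusted one lies in the deep part. By (V) it then has a neighbour in $\Dom(\omega)$. So all new pieces have trusted neighbours.

Call an ear in $D$ \emph{regular} if it is free, or an approach, or covers a one-vertex piece, or has at least two vertices and a tip that is not a cutvertex of~$D$.

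\begin{lemma}\label{extend}
Let $D$ be a piece, and let $e$ be an edge from $N(D)$ to~$D$.
\begin{enumerate}
\item Let $P\subseteq D$ be a path beginning at the endvertex of $e$ in $D$ and ending in $s$, and let $C$ be a component of $D-s$ avoiding~$P$. Then $P$ extends within $C$, possibly trivially, to a regular ear with first edge~$e$. Its tip and deep part, if any, lie in~$C$.
\item Every $d\in D$ lies on a regular ear with first edge $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i). If $C+s$ contains a partner of a vertex in $N(D)$, extend $P$ to it. So assume it does not. If some $v\in N(D)$ has infinitely many neighbours in $C$, then $v$ dominates an end $\omega$ living in $C$, by Lemma~\ref{partners}. Then $\Dom(\omega)\subseteq N(D)$, and Lemma~\ref{approach} applied to $C$ yields an approach. Otherwise only finitely many vertices of $C$ have a neighbour in $N(D)$, and by (V) at least one does. Extend $P$ to one that is farthest from $s$ in~$D$. By (V) it is not a cutvertex of~$D$.

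(ii). We may assume that $|D|\ge2$. By (V), adding to $D$ a vertex that represents $N(D)$ gives a 2-connected graph, in which $e$ and $d$ lie on a common cycle. This cycle yields an ear through $d$ with at least two vertices. If its tip is a cutvertex of $D$, apply~(i).
\end{proof}

\subsection{Securing a tip}
Suppose we have just laid an ear $E$ in $D$ whose tip $y$ has no partner in $N(D)$. Let $Y\not\ni y$ be a set of trusted vertices containing a neighbour of every new piece. To \emph{secure $y$ from $Y$} is to do the following.
\begin{enumerate}[label=(S\arabic*)]
\item If $y$ is light, look for a piece $Q$ adjacent to $y$ that either is a single vertex, or has a vertex $c$ and a component $\Lambda$ of $Q-c$ whose only neighbour outside $Q$ is~$y$. Lay an ear in $Q$ with last edge at $y$, starting in $Y$ or at a non-tip vertex of an earlier ear of this procedure. In the second case let its tip be a neighbour of $y$ in $\Lambda$ farthest from~$c$. This is not a cutvertex of $Q$, by (V), and the ear passes through~$c$, so starts remain available. Repeat this for as long as possible; it ends because $y$ is light. Then discard the edges from $y$ to uncovered vertices. By the stopping rule, this preserves~(V).
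\item If $y$ has a partner on $E$, do nothing.
\item Otherwise, if $y$ has a partner $w$, then $w$ lies in a new piece. Lay a free ear in it that starts in $Y$, passes through $w$ and ends in a neighbour $n$ of~$y$. It exists since $w$ and $y$ are partners.
\item If $y$ is heavy and has no partner, then it lies in no critical set, as $G$ is 2-connected. By Lemma~\ref{compact} there is an end $\omega$ with $\Dom(\omega)=\{y\}$. Lay an approach to $\omega$ starting in~$Y$. If it has type~(a), lay a \emph{side ear} in the second component, starting on the approach and with last edge at~$y$.
\end{enumerate}
If $y$ is heavy, we trust it. All new pieces then have trusted neighbours. Following starts back from a securing ear leads to a vertex of $Y$, from which we say the ear \emph{descends}.

\begin{obs}\label{outer}
After $y$ has been secured, let $Q'\subseteq D$ be a piece with a neighbour in $N(D)$. Then $Q'$ is not reserved. Its neighbours on $E$ and on the securing ears are trusted, and lie in no deep part.
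\end{obs}
\begin{proof}
The sets $\Lambda$ in (S1) and the deep part in (S4) have no neighbour in $N(D)$. They include every piece that is reserved or has a neighbour in them.
\end{proof}

\subsection{Link steps}
Let $\Pi$ be a path whose interior lies in a piece $D$ with $N(D)$ trusted. Let $bn$ be its first or last edge, with $b\in N(D)$, and let $C$ be a component of $D-n$ avoiding~$\Pi$. To \emph{trim} $n$ is to lay an ear that has first edge $bn$, continues in $C$, and has a last edge from $C$ to $N(D)$; we then delete $b$ from~$\Pi$. If $\Pi$ still has inner vertices, they lie in a piece with neighbourhood in $N(D)+n$, which is again trusted.

A \emph{link step} treats a reserved piece $Q$ with its data $X_1,X_2,\Pi$. It trusts $N(Q)$, and has two phases.

\emph{Phase 1.} Let $D$ always denote the piece containing the interior of~$\Pi$. As soon as some inner vertex of $\Pi$ has a partner in $N(D)$, we fix one such vertex and call it~$w$. While $\Pi$ has at least two inner vertices, the first or last of which is a cutvertex of $D$ other than $w$, we trim that vertex. We give it the \emph{colour} of its start, where the vertices in $X_i$ have colour~$i$.

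Then we lay $\Pi$ as an ear $E=x_1\dots x_k$ with tip $y$, oriented so that $y\ne w$ if $k\ge2$. Its two end edges lead to different colours, and if $k\ge2$ then $y$ is not a cutvertex of~$D$. If $y$ has no partner in $N(D)$, we secure it: from $E-y$ if $k\ge2$, and from $N(D)$ if $k=1$. Let $W$ be the set of vertices of $E$ and of its securing ears.

\emph{Phase 2.} This takes place only if $k\ge2$, the vertex $w$ is undefined, and some piece $Q'\subseteq D$ has a neighbour $x\in N(D)$. By Observation~\ref{outer}, $N(Q')$ is trusted. Choose a path $\Pi'$ from $W$ through $Q'$ to $x$, and let $D'$ always denote the piece containing its interior. While its last inner vertex $n$ is such that some component of $D'-n$ has no neighbour in $W$, we trim $n$ using that component.

If this uses up the interior of $\Pi'$, we give the last trimming ear an \emph{alternative first edge}, the edge of $\Pi'$ from~$W$. Otherwise we lay what remains of $\Pi'$ as an ear $E'$ starting in $W$, with tip $y'$ say. Every piece created by $E'$ has a neighbour in $Y'=(W\cap N(Q'))\cup(E'-y')$. If $y'$ has no partner in $N(D')$, we secure it from~$Y'$.

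\smallskip
Note that a link step reserves pieces only in (S4). All the neighbours of these pieces were covered in that same step.

\subsection{The schedule}
Choose a countable set $\Omega_0$ of ends with the following property. Whenever $X$ is finite and two vertices, possibly equal, dominate a common end living in a component $D$ of $G-X$, they dominate an end in $\Omega_0$ living in~$D$. There are three kinds of \emph{tasks}.
\begin{enumerate}[label=(T\arabic*)]
\item \emph{A critical set $X$, partitioned into non-empty sets $X_1,X_2$.} Choose an unreserved piece with neighbourhood $X$ and perform a link step in it for $(X_1,X_2)$.
\item \emph{An end $\omega\in\Omega_0$ with $\Dom(\omega)$ infinite, and distinct $u,u'\in\Dom(\omega)$.} In the piece of $\omega$, take a path from a trusted start to a vertex of $\Dom(\omega)$. Continue it by Lemma~\ref{deep} to a free ear, so that the new piece $Q$ of $\omega$ has all its neighbours on that ear or in $\Dom(\omega)$. Trust $N(Q)$. Reserve $Q$ with $X_1=\{u\}$ and with a $u$--$u'$ path $\Pi$ through a vertex of $Q\cap\Dom(\omega)$.
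\item \emph{An end $\omega\in\Omega_0$ with $\Dom(\omega)$ finite, and a partition $(U_1,U_2)$ of $\Dom(\omega)$ with $U_2\neq\emptyset$.} First lay an approach to $\omega$ from a trusted start. If the new piece of $\omega$ is reserved, perform its link step. Now the step that created the piece $D$ of $\omega$ trusts $\Dom(\omega)$.

If $U_1\ne\emptyset$, apply Lemma~\ref{approach} to $D$, a neighbour $t$ of $U_1$, and some $v\in U_2$. In case (a), lay this approach with start in $U_1$, but reserve its piece with $X_2$ consisting only of its neighbours in~$U_2$. In case (b), use Lemma~\ref{extend}\,(i) instead to lay a regular ear with first edge $vy$ that continues in a component of $D-y$ other than~$Q^*$. Trust $\Dom(\omega)$, and reserve $Q^*$ with $(X_1,X_2)=(U_1,U_2+y)$.
\end{enumerate}
List these countably many tasks so that each appears infinitely often. We proceed in rounds $j=1,2,\dots$, each with three parts.

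First, we perform the link steps of the finitely many reserved pieces, choosing all deep parts to avoid~$v_j$. Second, if $v_j$ is uncovered, we cover it by a regular ear with a trusted start. Third, we carry out the $j$th task, provided that $X$, or $\{u,u'\}$, or $\Dom(\omega)$, respectively, is covered. In (T2) and (T3), if the piece of $\omega$ is reserved, we first perform its link step. Afterwards the piece of $\omega$ is unreserved, as it has a neighbour covered before that step.

Laying one of the ears named in the second part, in (T2) or in (T3) counts as one step. In the end every vertex is covered and every reserved piece has been treated.

\begin{obs}\label{inherit}
Every step trusts a neighbour of its piece that was trusted by the step which created that piece. The only tips that are ever trusted are heavy ones and those of approaches of type~{\normalfont(b)}.\qed
\end{obs}

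\section{Squares of 2-connected graphs are Hamiltonian}\label{sec6}

It remains to turn our ears into a frame. We first settle the parities.

\begin{lemma}\label{parity}
There is a set $M$ of edges of ears that meets every finite cut of $G$ evenly and has the following properties. The ears $E$ and $E'$ of link steps have at least one end edge in~$M$. Every other ear has its first edge in $M$, or exactly one of its two first edges if it has an alternative. And in every link step one of the following holds, namely {\normalfont(L1)} if $w$ is defined.
\begin{enumerate}[label={\normalfont(L\arabic*)}]
\item Both end edges of $E$ lie in $M$. If $y$ is not secured, then $x_{k-1}y\in M$.
\item We have $k=1$, the tip $y$ is secured, and exactly one end edge of $E$ lies in~$M$. This edge leads to the colour other than that from which the \emph{leading} securing ear descends. For heavy $y$ this is the first securing ear; for light $y$ it is the first whose last edge lies in~$M$.
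\item Exactly one end edge of $E$ lies in $M$, and it leads to the colour other than that of~$x$. Both end edges of $E'$ lie in $M$, and $y'$ is secured.
\end{enumerate}
\end{lemma}
\begin{proof}
The condition for each cut, ear or step involves only finitely many edges. By compactness it suffices to satisfy the conditions for all cuts and for the first $N$ steps, for every~$N$.

We choose edges of these finitely many ears, together with some \emph{virtual} edges between partners, so that every vertex has even degree. No virtual edge crosses a finite cut, so the real edges then meet every finite cut evenly. We treat the ears in reverse order, each time making the degrees of the vertices of the current ear even. Then $v_0$ has even degree too.

Consider an ear in a piece~$D$. Once we decide whether to take its first edge, the parities determine all its other edges. If it has a last edge, there are thus two complementary solutions. So either we can take both end edges, or we can take exactly one and choose which. If a vertex of the ear has a partner in $N(D)$, a virtual edge to this partner reverses the decisions for all edges after that vertex. In particular, free ears can be solved with their first edge. Only the link steps need further attention.

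If $w$ is defined, we take the first edge of~$E$. If $y$ is secured or $y=w$, we use a virtual edge at $w$, if necessary, to obtain the last edge. Otherwise we use virtual edges at $w$ and $y$ to obtain both $x_{k-1}y$ and the last edge. This gives~(L1).

Now let $w$ be undefined, so that $y$ is secured. We take both end edges of $E$ if we can. If we cannot and $k=1$, we choose the end edge required by (L2). For light $y$ the leading ear exists, as the degree of $y$ is odd at this moment.

Let $k\ge2$. If there is no Phase~2, then the only real or virtual edges that can leave $D$ are the end edges of~$E$. Their number is even, so we have~(L1). If there is a Phase~2, let $\pi$ be the number of chosen real or virtual edges between $W$ and later ears. The securing ears of $y$ send no edges out of~$W$, so we can take both end edges of $E$ precisely if $\pi$ is even. The trimming ears of Phase~2 have no edge to $W$ other than an alternative first edge. We can therefore make $\pi$ even in each of the following cases.
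\begin{itemize}
\item There is an alternative first edge. Then we choose between the two first edges.
\item The parities force exactly one end edge of $E'$. Then we choose which.
\item The tip $y'$ has a partner in $N(D')$. With a virtual edge at $y'$ we can take exactly one end edge of $E'$, and either one. Whether or not the partner lies in $W$, the two choices give different parities of~$\pi$.
\end{itemize}
In the remaining case $y'$ is secured and we take both end edges of~$E'$. When we reach $E$, we can then satisfy (L1) or~(L3).
\end{proof}

If an ear has two first edges, we let its start be the one given by~$M$. Adding a cycle, or a path between partners, to $M$ modulo~2 keeps it even on finite cuts. The same goes for infinitely many such additions, as long as each edge is affected only finitely often.

\subsection{Stranded tips}
Call a tip $y$ \emph{stranded} if it is the tip of $E$ in case (L2), or if its ear is not an approach of type (b), has both end edges in $M$, and has $x_{k-1}y\notin M$. Its \emph{outer edge} is the end edge in $M$ in the first case, and the last edge in the second. We want a stranded tip to \emph{take over} another edge $yn\in M$.

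Let us begin with the stranded tips $y$ that are heavy and secured.
\begin{itemize}
\item In case (S2), add to $M$ the subpath of the ear between $y$ and its partner. Now $y$ is no longer stranded.
\item In case (S3), add the path that follows the free ear from $w$ to $n$ and then goes to~$y$. Let $y$ take over~$yn$.
\item In case (S4) with type (b), add the cycle formed by $yp$ and the part of the approach after $p$, including its last edge. Let $y$ take over~$yp$.
\item In case (S4) with type (a), suppose first that neither the approach nor the side ear has its last edge in~$M$. Then add the cycle formed by the side ear and the part of the approach after the start of the side ear. Now let $y$ take over the last edge of the approach if this lies in $M$, and otherwise that of the side ear.
\end{itemize}
A tip whose last edge has been taken over no longer counts as stranded. These changes do not affect (L1)--(L3). Every ear still has an end edge in $M$, and only the ears $E$, $E'$ and side ears can lack their first edge.

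Next, go through the light stranded tips $y$ in the order in which their ears were laid. Since $\{y\}$ is a side of a finite cut, $M$ has an edge at $y$ besides the outer one. As $y$ is never trusted, this is the last edge of a later ear whose first edge lies in~$M$. Let $y$ take it over; in case (L2), choose the leading ear. If $y$ is secured, the ear in question is one of its securing ears.

\subsection{The frame}
We make each vertex $u$ into an edge of a multigraph $K$ on $V(G)$, with both endhubs in $N(u)\cup\{u\}$. This ensures (F1) for~$G^2$. The \emph{weight} of an edge $uu'$ of $G$ is the number of endhubs of $u$ equal to $u'$, plus the number of endhubs of $u'$ equal to~$u$.

\begin{lemma}[Path rule]\label{path}
Let $x_0\dots x_k$ be a path whose first edge, if any, lies in~$M$. For $1\le i\le k$, let the edge $x_i$ join the hub $x_{i-1}$ to the hub $x_i$ if $i=k$ or $x_ix_{i+1}\in M$, and to the hub $x_{i+1}$ otherwise. These edges form a tree on the hubs $x_0,\dots,x_k$. They contribute odd weight to precisely those edges of the path that lie in~$M$.
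\end{lemma}
\begin{proof}
By downward induction on $i$, the hubs $x_{i-1}$ and $x_i$ are connected, and there are $k$ edges. The weights are immediate.
\end{proof}

Let $v_0$ be a loop at the hub~$v_0$. The vertices of an ear $x_1\dots x_k$ with start $x_0$ are assigned as follows.
\begin{enumerate}[label=(K\arabic*)]
\item Suppose the ear has only one end edge in $M$, or its last edge has been taken over, and we are not in case~(L2). Apply the path rule to $x_0x_1\dots x_k$ if the first edge lies in $M$, and to $zx_k\dots x_1$ otherwise.
\item Suppose that (K1) does not apply and the ear is not an approach of type~(b). Apply the path rule to $x_0\dots x_{k-1}$. If the tip $y$ is not stranded, it joins $x_{k-1}$ to~$z$. If it is stranded, it joins the far end of its outer edge to $n$ if it has taken over $yn$, and to $y$ itself otherwise.
\item Suppose that (K1) does not apply and the ear is an approach of type~(b), with last edge~$yv$.

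If some edge of the ear between $p$ and $y$ lies in $M$, apply the path rule to $x_0\dots y$. Then move the endhub $y$ of the edge $y$ to~$v$.

Otherwise let $q^-$ and $q^+$ be the vertices before and after $q$, and add the cycle $vp\dots qv$ to~$M$. Apply the path rule to $x_0\dots q^-$ and to $vy\dots q^+$. Move the endhub $p$ of the edge $p$ to $v$, and let $q$ join $q^-$ to~$v$.
\end{enumerate}
Now the edges of odd weight are precisely those in~$M$. An edge $u$ of $K$ crosses a cut if and only if the walk from one of its endhubs through $u$ to the other uses an odd number of edges of that cut. Hence
\begin{equation}\label{even}
\text{every finite cut of $G$ is crossed by an even number of edges of $K$.}
\end{equation}

\begin{lemma}\label{local}
The vertices of an ear, viewed as edges of $K$, connect the following hubs.
\begin{enumerate}
\item Under {\normalfont(K1)}, all vertices of the ear are connected to its start, or to $z$ if the first edge is not in~$M$.
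\item Under {\normalfont(K2)}, all vertices of the ear other than the tip are connected to its start.
\item Under {\normalfont(K3)}, all vertices up to $p$ are connected to the start. Moreover, the start and every vertex other than $q$ are each connected to $y$ or to~$v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Only (iii) needs an argument. In the first case of (K3), let $x_jx_{j+1}\in M$ lie between $p$ and~$y$. Then $x_1,\dots,x_j$ are assigned as by the path rule for $x_0\dots x_j$, which gives the first claim. Removing the edge $y$ splits the tree into two parts. One contains the hub $y$, and the other is joined to $v$ by the moved edge.

In the second case, removing the edge $p$ splits the first tree into two parts. One is joined to $v$ by the moved edge. The other contains the hubs $p,\dots,q^-$, and is joined to $v$ by the edge~$q$. The second tree contains~$v$. So all hubs in question are connected to~$v$.
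\end{proof}

\begin{lemma}\label{link}
The vertices covered in a link step include, as edges of $K$, a path from $X_1$ to~$X_2$. If the original path $\Pi$ has an inner vertex with a partner in $N(Q)$, they include a path between the ends of~$\Pi$.
\end{lemma}
\begin{proof}
In this proof, `connected' refers only to the edges of $K$ covered in this step. By Lemma~\ref{local}, every trimmed vertex is connected to the end of the original path $\Pi$ or $\Pi'$ at which it was trimmed, unless its ear has an alternative first edge. In particular, every vertex in $N(D)$ of colour $i$ is connected to~$X_i$. Also by Lemma~\ref{local}, if a secured tip has taken over an edge to $n$, then $n$ is connected to the vertex from which its ear descends.

In case (L1), the edge $y$ therefore connects $z$ to the start of $E$, either through $x_{k-1}$ or through a securing ear that descends from $E-y$. This connects the two ends of the original~$\Pi$. It also proves the second statement, since under its hypothesis $w$ is defined.

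In case (L2), the edge $y$ joins one colour to the leading ear, which descends from the other.

In case (L3), rule (K1) applies to $E$, so all its vertices, including $y$, are connected to the colour other than that of~$x$. By Observation~\ref{outer} and Lemma~\ref{local}, so are all vertices in $W\cap N(Q')$, and hence all vertices in~$Y'$. As in case (L1), the edge $y'$ connects $Y'$ to the far end of the last edge of $E'$, and this is connected to~$x$.
\end{proof}

\subsection{Finite cuts of the frame}
Fix a finite cut of~$K$. It assigns a \emph{side} to every vertex of $G$, viewed as a hub. We now show that, isolated hubs aside, it is a finite cut of~$G$.

\begin{lemma}\label{sameside}
Partners lie on the same side.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{partners}, the two partners lie in a critical set or dominate an end in~$\Omega_0$. Consider the task (T1) for this critical set partitioned by sides, or (T2) for the two partners, or (T3) for $\Dom(\omega)$ partitioned by sides. By Lemmas~\ref{local} and~\ref{link}, each execution of this task, together with the link step of the piece it reserves, yields a path in $K$ between the two sides. We thus obtain infinitely many edge-disjoint such paths, although the cut is finite.
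\end{proof}

Choose $m$ so that the edges of $K$ in our cut are covered within the first $m$ steps. Choose $N\ge m$ so that all pieces reserved in those steps are treated within the first $N$ steps. Call the steps after the $N$th \emph{late}.

\begin{lemma}\label{late}
All the vertices trusted by a late step lie on the same side.
\end{lemma}
\begin{proof}
We first show that if $Q$ is treated in a late link step, then $N(Q)$ lies on one side. In (T1) this is Lemma~\ref{sameside}. Otherwise $Q$ was reserved after step~$m$. Then $N(Q)$ consists of two groups: vertices dominating one end, and vertices of one ear. The first group lies on one side by Lemma~\ref{sameside}. The second is a single vertex, or lies on one side by Lemma~\ref{local}. The two sides agree: in (T2) because the ear contains a dominating vertex, in the second part of (T3) because the ear starts at one, and in all other cases by the link in~$Q$.

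Consequently, for every approach laid in a late step, its start, its trusted vertices and $\Dom(\omega)$ lie on one side, by Lemma~\ref{local}. The assertion for steps with a single ear follows at once.

In a link step, go through the ears in order, starting from $N(Q)$. Each ear has its trusted non-tip vertices on the side of a vertex that was trusted before. A heavy secured tip lies on this side as well. In (S2) and (S3) it has a trusted partner there, and in (S4) it dominates the end of an approach starting in~$Y$.
\end{proof}

Let $D$ be a piece that exists at some time from the end of step $N$ on. By Lemma~\ref{late} and Observation~\ref{inherit}, all steps inside $D$ have their trusted vertices on one common side. We call this the \emph{side of~$D$}. At this point we use the compactness provided by the critical vertex sets once more.

\begin{lemma}\label{heavy}
Consider the pieces after step $N'\ge N$, and let $v$ be a covered heavy vertex. Then all but finitely many neighbours of $v$ lie in pieces whose side is that of~$v$.
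\end{lemma}
\begin{proof}
Otherwise, apply Lemma~\ref{compact} to the infinite set $U$ of neighbours of $v$ in pieces of the other side.

Suppose we obtain a critical set~$X$. Then $v\in X$. At some later time $X$ is covered, and some component of $G-X$ with neighbourhood $X$ that meets $U$ is a piece. The step in this piece trusts a vertex of~$X$. By Lemma~\ref{sameside} its side is that of $v$, a contradiction.

Suppose we obtain an end. It is dominated by $v$ and lives in a piece $D$ that meets~$U$. Then $v$ also dominates an end in $\Omega_0$ that lives in~$D$. So a later task (T2) or (T3) performs a step inside $D$ that trusts $v$, again a contradiction.
\end{proof}

\begin{theorem}\label{square}
The square of every countable 2-connected graph has a Hamilton circle.
\end{theorem}
\begin{proof}
For finite graphs this is Fleischner's theorem, so let $G$ and $K$ be as above. By Proposition~\ref{frame} it suffices to verify (F2) and~(F3).

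Consider a finite cut of $K$, with $N$ as above, and let $F$ be the set of vertices covered in the first $N$ steps, together with~$v_0$. Colour each vertex in $F$ by its side, and each other vertex by the side of its component of $G-F$. By Lemma~\ref{heavy}, this colouring is a finite cut of~$G$.

Let $D$ be a component of $G-F$. We claim that every $u\in D$ lies, as an edge of $K$, inside the side of~$D$. By the choice of $N$, it suffices to find one endhub of $u$ there. If $u$ is not a stranded tip, then an endhub of $u$ is connected to a trusted vertex by the vertices of its own ear. If $u$ is stranded and has taken over $un$, then $n$ lies on an ear in $D$ and is connected to its start by the vertices of that ear. Any other stranded tip $u$ is heavy and has the endhub $u$, which lies on the side of $D$ by Lemma~\ref{heavy}. This proves the claim.

An edge $u\in F$ of $K$ has an endhub $n\notin F$ only if it has taken over $un$, and then $n$ is also an endhub of an edge outside~$F$. So by the claim, every non-isolated hub has its side as its colour. Our cut of $K$ is therefore even, by~\eqref{even}. The set $F$, together with the endvertices of the finitely many edges of $G$ between the two colours, separates the colours in~$G^2$. This gives~(F3).

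Finally, if the cut of $K$ has no edges, we may take $m=N=0$. Then the claim puts every edge of $K$ on the side of~$v_0$. So $K$ is connected apart from isolated hubs, which completes the proof of~(F2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGRT} S.~Alstrup, A.~Georgakopoulos, E.~Rotenberg and C.~Thomassen, \emph{A Hamiltonian cycle in the square of a 2-connected graph in linear time}, Proc. 29th ACM--SIAM Symposium on Discrete Algorithms (2018), 1645--1649.

\bibitem{Die} R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{DK} R.~Diestel and D.~K\"uhn, \emph{Graph-theoretical versus topological ends of graphs}, J. Combin. Theory Ser.~B \textbf{87} (2003), 197--206.

\bibitem{Fle} H.~Fleischner, \emph{The square of every two-connected graph is Hamiltonian}, J. Combin. Theory Ser.~B \textbf{16} (1974), 29--34.

\bibitem{Geo} A.~Georgakopoulos, \emph{Infinite Hamilton cycles in squares of locally finite graphs}, Adv. Math. \textbf{220} (2009), 670--705.

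\bibitem{GeoShort} A.~Georgakopoulos, \emph{A short proof of Fleischner's theorem}, Discrete Math. \textbf{309} (2009), 6632--6634.

\bibitem{OPG} A.~Georgakopoulos, \emph{Hamiltonian cycles in powers of infinite graphs}, problem listed in the Open Problem Garden.

\bibitem{Kar} J.~J.~Karaganis, \emph{On the cube of a graph}, Canad. Math. Bull. \textbf{11} (1968), 295--296.

\bibitem{KP} J.~Kurkofka and M.~Pitz, \emph{Ends, tangles and critical vertex sets}, arXiv:1804.00588 (2018).

\bibitem{NW} C.~St.~J.~A.~Nash-Williams, \emph{Decomposition of graphs into closed and endless chains}, Proc. London Math. Soc. (3) \textbf{10} (1960), 221--238.

\bibitem{Rih} S.~\v{R}\'{\i}ha, \emph{A new proof of the theorem by Fleischner}, J. Combin. Theory Ser.~B \textbf{52} (1991), 117--123.

\bibitem{Sek} M.~Sekanina, \emph{On an ordering of the set of vertices of a connected graph}, Publ. Fac. Sci. Univ. Brno \textbf{412} (1960), 137--142.

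\bibitem{Tho} C.~Thomassen, \emph{Hamiltonian paths in squares of infinite locally finite blocks}, Ann. Discrete Math. \textbf{3} (1978), 269--277.

\end{thebibliography}

\end{document}
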